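\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\df}{\operatorname{def}}
\newcommand{\tw}{\operatorname{tw}}

\title{Sharp asymptotics for Ramsey numbers of monotone paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_k(q,n)$ be the least $N$ such that every $q$-coloring of the $k$-subsets of $\{1,\ldots,N\}$ contains a monochromatic monotone path on $n$ vertices. Fox, Pach, Sudakov, and Suk placed $\log N_3(q,n)$ between $(n/q)^{q-1}$ and $n^{q-1}\log n$. It is now known that $\log N_3(q,t+2)=(1+O(\log^3q/q))\alpha$, where $\alpha$ is the width of the grid $\{0,\ldots,t-1\}^q$. We determine the second term. For large $q$ and every $t\ge 2$,
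$$\log N_3(q,t+2)=\alpha+\bigl(\log e+O(2^{-cq})\bigr)\beta,$$
where $\beta=2^{-\Theta(q)}\alpha$ is an explicit sum. This confirms a conjecture put forward by Falgas-Ravry, R\"aty, and Tomon on the number of antichains in the grid. For $t\le 2^{cq}$ we obtain an asymptotic formula for $N_3(q,t+2)$ itself, which was previously known for $t=2$ and $t=3$. We also deduce estimates of the same precision for the top of the tower in $N_k(q,n)$.
\end{abstract}

\section{Introduction}

The cups-and-caps theorem of Erd\H os and Szekeres \cite{ES} says that any $\binom{2n-4}{n-2}+1$ points in general position in the plane include $n$ that lie on the graph of a convex or a concave function. Its proof uses very little geometry, and Fox, Pach, Sudakov, and Suk \cite{FPSS} isolated the Ramsey problem behind it. Given integers $j_1<\cdots<j_n$, the sets of $k$ consecutive terms are the edges of a \emph{monotone path} on $n$ vertices. Write $N_k(q,n)$ for the least $N$ such that every $q$-coloring of the $k$-subsets of $\{1,\ldots,N\}$ contains such a path in one color. The main result of \cite{FPSS} is that
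$$2^{(n/q)^{q-1}}\le N_3(q,n)\le 2^{n^{q-1}\log n}\qquad (q\ge2,\ n\ge q+2),$$
together with tower-type analogues for larger $k$. Here and below, $\log$ has base 2 and $\ln$ has base $e$.

Moshkovitz and Shapira \cite{MS}, and independently Milans, Stolee, and West \cite{MSW}, turned this into a counting problem. Order the grid $P=\{0,\ldots,t-1\}^q$ coordinatewise, and let $\Psi(t,q)$ be its number of antichains. Then
\begin{equation}\label{ms}
N_3(q,t+2)=\Psi(t,q)+1.
\end{equation}
For $t=2$, estimating $\Psi(t,q)$ is Dedekind's problem. In general, $\Psi(t,q)$ counts the $(q-1)$-dimensional partitions that fit in a cube of side $t$.

Let $|x|=x_1+\cdots+x_q$, and call $L_r=\{x\in P:|x|=r\}$ the $r$th \emph{level}. Put $m=\lfloor q(t-1)/2\rfloor$ and $m'=\lceil q(t-1)/2\rceil$. The levels $L_m$ and $L_{m'}$ are the \emph{middle levels}, and $\kappa\in\{1,2\}$ denotes their number. They are largest antichains \cite{BTK}, and their size is $\alpha=\Theta(t^{q-1}/\sqrt q)$ \cite{An1}. Thus $\log\Psi(t,q)\ge\alpha$, while the upper bound in \cite{MS} is $2t^{q-1}$. After progress in restricted ranges of $t$ (see, e.g., \cite{NSS,PST,PZ}), Falgas-Ravry, R\"aty, and Tomon \cite{FRT} proved that, for all $t$,
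\begin{equation}\label{frt}
\bigl(1+2^{-O(q)}\bigr)\alpha\le\log\Psi(t,q)\le\Bigl(1+O\Bigl(\frac{\log^3q}{q}\Bigr)\Bigr)\alpha .
\end{equation}
They tentatively conjectured that the lower bound is closer to the truth. For $t=2$ this follows from the asymptotic solution of Dedekind's problem by Korshunov \cite{Ko} and Sapozhenko \cite{Sa}. The case $t=3$ was recently settled, again with an asymptotic formula, by Jenssen, Park, and Sarantis \cite{JPS}. For $t\ge4$ and large $q$, we know of no upper bound better than (\ref{frt}).

\subsection{The second term}

For $A\subseteq L_{m-1}\cup L_{m+1}$, let $d(A)$ be the number of elements of $L_m$ that are comparable to some element of $A$, and write $d(v)=d(\{v\})$. Define
$$\beta=\sum_{v\in L_{m-1}\cup L_{m+1}}2^{-d(v)}.$$
Equivalently, $2^q\beta$ is the coefficient of $z^{m+1}$ plus the coefficient of $z^{m'+1}$ in $(2+z+\cdots+z^{t-1})^q$.

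\begin{theorem}\label{main1}
There is an absolute constant $c>0$ such that, for all sufficiently large $q$ and all $t\ge2$,
$$\log N_3(q,t+2)=\alpha+\bigl(\log e+O(2^{-cq})\bigr)\beta .$$
\end{theorem}

The ratio $\beta/\alpha$ lies between $\Omega(2^{-q})$ and $2^{1-q/2}$ (Lemma \ref{beta}). Hence $\log\Psi(t,q)=(1+2^{-\Theta(q)})\alpha$ uniformly in $t$, as conjectured. When the path is long compared to the number of colors, the answer is especially simple: if $q\to\infty$ and $t/q\to\infty$, then
$$\log N_3(q,t+2)=\Bigl(1+\frac{2\log e+o(1)}{2^q}\Bigr)\alpha .$$

The same precision carries over to higher uniformity. Let $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$.

\begin{corollary}\label{higher}
There are absolute constants $c>0$, $q_0$, and $t_0$ such that, for all $k\ge3$, $q\ge q_0$, and $t\ge t_0$,
$$N_k(q,t+k-1)=\tw_{k-1}\Bigl(\alpha+\bigl(\log e+O(2^{-cq})\bigr)\beta\Bigr).$$
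\end{corollary}

\subsection{An asymptotic formula}

Unless $t$ is exponentially large in $q$, we can determine the Ramsey number itself. Define $\beta_1,\beta_2,\ldots$ by the identity of formal power series
$$\ln\sum_A 2^{-d(A)}y^{|A|}=\sum_{j\ge1}\beta_jy^j,$$
where $A$ runs over the antichains contained in $L_{m-1}\cup L_{m+1}$. In particular, $\beta_1=\beta$.

\begin{theorem}\label{main2}
There is an absolute constant $c>0$ such that, for all sufficiently large $q$ and all $2\le t\le2^{cq}$,
$$N_3(q,t+2)=\bigl(\kappa+O(2^{-cq})\bigr)\,2^{\alpha}\exp(\beta_1+\cdots+\beta_J),\qquad J=\lceil3\log t\rceil.$$
Moreover, all but an $O(2^{-cq})$ fraction of the antichains of $P$ lie in three consecutive levels centered at a middle level.
\end{theorem}

The proofs use the graph container method of Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sa}, and treat small defects as polymers, as in \cite{JP,JPS}. Like \cite{FRT}, they rely on a random maximal chain that is spread evenly over the edges of the grid. The obstacle for large $t$ is that many levels have almost the same size, so an antichain can drift between them at very little cost. We therefore do not reduce to a few levels. Instead, we measure a maximal antichain by the probability that the random chain misses it, and approximate it by a random walk applied to a small random sample.

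\medskip
\noindent{\bf Organization:} Section \ref{chain} constructs the random chain. In Section \ref{approx} we show that the large maximal antichains fall into few classes of similar ones. Section \ref{defects} removes small defects, and Section \ref{containers} builds containers for what remains. The theorems are proved in Section \ref{proofs}, and Section \ref{remarks} lists some open questions. Throughout, $q$ is sufficiently large and all implicit constants are absolute.

\section{A well-spread random chain}\label{chain}

We view $P$ as a graph in which $u$ is a \emph{lower neighbor} of $u+\e_i$, and $u+\e_i$ is an \emph{upper neighbor} of $u$. Distances refer to this graph. Two vertices have at most one common lower neighbor and at most one common upper neighbor. A \emph{box} is a product of intervals. We use two classical facts about boxes \cite{An2,Ha}. First, the level sizes form a symmetric log-concave sequence. Second, the uniform distributions on two consecutive levels can be coupled so that the two points are always neighbors (the normalized matching property).

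Let $\ell_j(s)$ be the number of points of $\{0,\ldots,t-1\}^j$ with sum $s$, and let $\rho_j(s)=\ell_j(s+1)/\ell_j(s)$. This ratio is nonincreasing in $s$. Put $H_j(\eta)=[\eta j(t-1),(1-\eta)j(t-1)]$.

\begin{lemma}\label{ratio}
Let $j$ be larger than an absolute constant, and let $s\in H_j(1/400)$. Then
\begin{enumerate}
\item[(a)] $\rho_j(s)=1+O(1/t)$, and $\ell_j$ varies by at most a constant factor on $[s-5t,s+5t]$;
\item[(b)] $\rho_j(s)-\rho_j(s+t-1)=\Theta(1/(tj))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the edge from $x$ to $x+\e_i$ weight $x_i+1$. Double counting yields $(s+1)\ell_j(s+1)\le(s+j)\ell_j(s)$. So $\rho_j\le1+O(1/t)$ throughout $H_j(1/500)$, and by symmetry the same holds for $1/\rho_j$. This proves (a).

For $|u-s|\le2t$, let $\pi_u(a)=\ell_j(u-a)/\ell_{j+1}(u)$, where $0\le a<t$. This is the law of one coordinate of a random point with sum $u$ in dimension $j+1$, so its mean is $u/(j+1)$. Therefore
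\begin{align*}
\frac1{j+1}&=\sum_{a<b}(b-a)\bigl(\pi_u(a)\pi_{u+1}(b)-\pi_{u+1}(a)\pi_u(b)\bigr)\\
&=\sum_{a<b}(b-a)\,\pi_u(a)\pi_u(b)\,\frac{\rho_j(u-b)-\rho_j(u-a)}{\rho_{j+1}(u)}.
\end{align*}
By (a), $\pi_u(a)=\Theta(1/t)$ and $\rho_{j+1}(u)=\Theta(1)$. Put $\Delta(v)=\rho_j(v-1)-\rho_j(v)\ge0$. Since $\sum_{a\le i<b}(b-a)=(i+1)(t-1-i)t/2$ for each $i$, we obtain
$$\sum_{i=0}^{t-2}(i+1)(t-1-i)\,\Delta(u-i)=\Theta(t/j).$$
The quantity in (b) is $\Delta(s+1)+\cdots+\Delta(s+t-1)$. Taking $u=s+t-1$ gives the lower bound. For the upper bound, sum over $u=s+1,\ldots,s+2t-3$. Each of the terms $\Delta(s+1),\ldots,\Delta(s+t-1)$ then receives a total coefficient $\Theta(t^3)$.
\end{proof}

\begin{corollary}\label{gap}
Every level other than a middle level has size at most $(1-\Omega(1/(t^2q)))\alpha$.
\end{corollary}

\begin{proof}
Write $\ell=\ell_{q-1}$ and $\rho=\rho_{q-1}$. By symmetry, $\ell(m'+1-t)=\ell(m)$ and $\rho(m'-t)=1/\rho(m)$. As $m-(m'-t)\ge t-1$, Lemma \ref{ratio}(b) gives $1-\rho(m)=\Omega(1/(tq))$. Hence
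$$\alpha-|L_{m'+1}|=\ell(m'+1-t)-\ell(m'+1)\ge\ell(m)-\ell(m+1)=\Omega\bigl(\ell(m)/(tq)\bigr).$$
Finally, $\ell(m)=\Theta(\alpha/t)$, and the level sizes are symmetric and unimodal.
\end{proof}

Call $L_r$ \emph{central} if $r\in H_q(1/100)$. For $v\in L_r$ put $f(v)=\alpha/|L_r|\ge1$, and let $\delta(a)=\min(a+1,t-1-a)/t$. The next lemma is based on Harper's construction \cite{Ha}. A nearly uniform flow close to the middle level was obtained in \cite{FRT}. We need bounds at every vertex of every central level.

\begin{lemma}\label{flow}
There is a random maximal chain of $P$ that passes through each vertex $v$ with probability $f(v)/\alpha$ and has the following property. Write $f(uv)/\alpha$ for the probability that it uses the edge $uv$. If $v=u+\e_i$ and one of $u,v$ is in a central level, then
$$f(uv)=\Omega\bigl(\delta(u_i)^2/q^2\bigr)\qquad\text{and}\qquad f(uv)=O\bigl(\min(f(u),f(v))/q\bigr).$$
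\end{lemma}

\begin{proof}
A \emph{rule} in dimension $j$ moves a point to a random upper neighbor, so that the uniform distribution on each level is carried to the uniform distribution on the next. In dimension 1 there is only one rule. In dimension 2, raise the coordinates of $(a,b)$ with probabilities proportional to $a+1$ and $b+1$ if $a+b<t-1$, and proportional to $t-1-a$ and $t-1-b$ otherwise. This is a rule, and it raises a coordinate of value $a$ with probability at least $\delta(a)$.

Let $j\ge3$, let $x$ have sum $s$, and put $z=x_{j-1}+x_j$. On the level $s$, the law of $z$ is $\pi_s(z)=\ell_2(z)\ell_{j-2}(s-z)/\ell_j(s)$. Define
$$D(z)=\sum_{a\le z}\bigl(\pi_s(a)-\pi_{s+1}(a)\bigr),\qquad p_j=D(z)/\pi_s(z).$$
With probability $p_j$, apply the two-dimensional rule to the last pair of coordinates. Otherwise, apply the rule in dimension $j-2$ to the remaining ones.

By log-concavity, both $z$ and $s-z$ are stochastically increasing in $s$. These two statements say that $D(z)\ge0$ and $\pi_s(z)-D(z)\ge0$. The first quantity vanishes when the last pair cannot be raised, and the second vanishes when the remaining coordinates cannot be raised. So the move is well defined. After it, the sum of the last pair has law $\pi_s(z)-D(z)+D(z-1)=\pi_{s+1}(z)$, and given this sum the two parts are independent and uniform. Thus we have a rule.

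We claim that if $j$ exceeds an absolute constant $j_0$ and $s\in H_j(1/200)$, then
\begin{equation}\label{pj}
\Omega\Bigl(\frac{\min(z+1,2t-2-z)}{tj}\Bigr)\le p_j\le O\Bigl(\frac1j\Bigr).
\end{equation}
Indeed,
$$D(z)=\sum_{a\le z<b}\pi_s(a)\pi_s(b)\,\frac{\rho_{j-2}(s-b)-\rho_{j-2}(s-a)}{\rho_j(s)}.$$
By Lemma \ref{ratio}, $\pi_s(a)=\Theta(\min(a+1,2t-1-a)/t^2)$. The fraction is always nonnegative and $O(1/(tj))$, and it is $\Omega(1/(tj))$ when $b-a\ge t-1$. The upper bound follows because $\sum_{a\le z<b}\pi_s(a)\pi_s(b)=O(t\pi_s(z))$. For the lower bound when $z\le t-2$, keep only the terms with $a\le z/2$ and $b\ge t-1+\lfloor z/2\rfloor$. The products $\pi_s(a)\pi_s(b)$ in these terms sum to $\Omega((z+1)^2/t^2)$, as required. The case $z\ge t-1$ is symmetric.

Our chain starts at the origin, and at each step applies the rule in dimension $q$ after ordering the coordinates uniformly at random. Consider a step from $u$, where $|u|\in H_q(1/150)$. With probability $2/q$ the coordinate $i$ is in the last pair, and then the minimum in (\ref{pj}) is at least $t\delta(u_i)$. This proves the lower bound on $f(uv)$.

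For the upper bound, note that $i$ is in one of the first $j_0+2$ positions with probability $O(1/q)$. Otherwise, condition on $i$ lying in the pair at positions $j-1,j$, where $j>j_0$. Let $s_h$ be the sum of the first $h$ coordinates. By Hoeffding's inequality for sampling without replacement \cite{Ho}, with probability $1-e^{-\Omega(j)}$ we have $s_h\in H_h(1/200)$ for all $h\ge j$.

Now reveal the pairs from last to first. Suppose that $h>j$ and $s_h\in H_h(1/200)$. Among the first $h$ coordinates, at least $h/400$ are at least $(t-1)/400$, and at least $h/400$ are at most $399(t-1)/400$. With probability $\Omega(1)$ the pair at positions $h-1,h$ contains one of each kind, and then $p_h=\Omega(1/h)$ by (\ref{pj}). Hence the rule passes over all later pairs and selects the pair containing $i$ with probability at most $O((j/q)^{c_0}/j)+e^{-\Omega(j)}$, for an absolute constant $c_0>0$. These bounds sum over $j$ to $O(1)$, and each value of $j$ has probability $2/q$. So $f(uv)=O(f(u)/q)$. Lemma \ref{ratio}(a) gives $f(u)=\Theta(f(v))$.
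\end{proof}

\section{Approximating maximal antichains}\label{approx}

From now on, $\eps>0$ is a sufficiently small absolute constant, $q$ is large in terms of $\eps$, and
$$\tau=2^{\eps^2q}.$$
Implicit constants do not depend on $\eps$, so $\tau^{O(1)}2^{-\Omega(q)}=2^{-\Omega(q)}$. We say that $t$ is \emph{small} if $t\le\tau$, and \emph{large} otherwise.

The edge from $u$ to $u+\e_i$ is \emph{strong} if $\delta(u_i)\ge1/\tau$. This depends only on $u_i$, and for small $t$ all edges are strong. For large $t$, a value $a$ is \emph{extreme} if $\min(a,t-1-a)<t/\tau$. There are at most $4t/\tau$ extreme values, and if $v_i$ is not extreme, then both edges at $v$ in direction $i$ exist and are strong. For small $t$, no value is called extreme. The \emph{core} $P_0$ consists of the vertices in central levels with at most $q/2$ extreme coordinates. Write $\partial^-v$ and $\partial^+v$ for the sets of lower and upper neighbors of $v$ along strong edges. Then
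\begin{equation}\label{mindeg}
|\partial^-v|,\ |\partial^+v|\ge q/100\qquad\text{for all }v\in P_0.
\end{equation}

A maximal antichain $M$ splits $P\setminus M$ into the set $X=X_M$ of vertices below some element of $M$ and the set $Y=Y_M$ of vertices above some element of $M$. A \emph{wall} of $M$ is an edge from $X$ to $Y$. Every maximal chain contains exactly one vertex of $M$ or exactly one wall, but not both. So the \emph{deficiency} $\df(M)=\alpha-|M|$ satisfies
\begin{equation}\label{def}
\df(M)=\sum_{v\in M}(f(v)-1)+\sum_{uv\text{ a wall}}f(uv).
\end{equation}
By Lemma \ref{flow}, at most $\tau^3\df(M)$ strong walls meet the central levels. For two maximal antichains, put
$$\Gamma(M,R)=(X_M\triangle X_R)\cup(Y_M\triangle Y_R).$$
The properties of $f$ in Lemma \ref{flow} are invariant under turning $P$ upside down, so each argument about $X$ has a mirror image for $Y$.

Call a real number $E$ \emph{admissible} if $t$ is small and $E\ge1$, or if $t$ is large and $E\ge3^{-q}\alpha$. We often use the trivial bound $\alpha\ge t^{q-1}/q$. We also use that, for real $b>0$ and $x\ge1$, a set of size at most $xb$ has at most $(ex)^b$ subsets of size at most $b$.

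\subsection{A rough approximation}

The following isoperimetric inequality is proved by the usual martingale method (cf.\ \cite{LY}).

\begin{lemma}\label{iso}
Let $M$ be a maximal antichain, let $\Lambda\subseteq P$ be a box with sides of size at most $b$, and let $L$ be a level of $\Lambda$. If $w$ walls inside $\Lambda$ meet $L$, then $\min(|L\cap X|,|L\setminus X|)\le2bqw$. The same holds for $Y$.
\end{lemma}

\begin{proof}
Call a pair of points of $L$ at distance two \emph{cut} if exactly one of them is in $X$. If $x\in X$ and $x+\e_i-\e_j\notin X$, then $x+\e_i\in Y\cap\Lambda$. So there are at most $qw$ cut pairs.

Let $x$ be uniform on $L$, let $g=1_X(x)$, and let $g_j=\mathbb E[g\mid x_1,\ldots,x_j]$. Fix $x_1,\ldots,x_{j-1}$. Among the points of $L$ with these coordinates, let $n_a$ have $x_j=a$, and let $\varphi(a)$ be the corresponding value of $g_j$. The sequence $n_a$ is unimodal, say with a maximum at $a_0$. Hence
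$$\sum_an_a|\varphi(a)-g_{j-1}|\le2\sum_an_a|\varphi(a)-\varphi(a_0)|\le2b\sum_a\min(n_a,n_{a+1})\,|\varphi(a+1)-\varphi(a)|.$$
Apply the normalized matching property to the last $q-j$ coordinates. It couples the points with $x_j=a$ to those with $x_j=a+1$, so that coupled points are at distance two. No pair has probability more than $1/\max(n_a,n_{a+1})$. So the $a$th term of the last sum is at most the number of cut pairs between these two sets. Summing over $x_1,\ldots,x_{j-1}$ and over $j$ counts each cut pair once, and gives $|L|\,\mathbb E|g-\mathbb Eg|\le2bqw$. The left side is at least $\min(|L\cap X|,|L\setminus X|)$.
\end{proof}

\begin{lemma}\label{near}
Let $t$ be small, and let $M$ be a maximal antichain with $\df(M)\le E$. Then there is a middle level $L$ with $|\Gamma(M,L)|\le\tau^{O(1)}E$ and $|\Gamma(M,L)\setminus P_0|\le E/q^3$.
\end{lemma}

\begin{proof}
Let $r>m'$ and $f_r=\alpha/|L_r|$. A chain through $(X\cup M)\cap L_r$ contains a wall or a vertex of $M$ on a level at least $r$. By (\ref{def}),
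$$f_r\,|(X\cup M)\cap L_r|\le\frac{f_r}{f_r-1}E.$$
The mirror bound holds for $(M\cup Y)\cap L_r$ when $r<m$. There are at most $qt$ levels. For noncentral ones, Hoeffding's inequality gives $f_r\ge2^{\Omega(q)}/(qt)$, and the second assertion follows for either choice of $L$.

Call a set \emph{thin} if its size is at most $\tau^{O(1)}E$. By Corollary \ref{gap}, the part of $X\cup M$ above $L_{m'}$ and the part of $M\cup Y$ below $L_m$ are thin. A chain through $X\cap L_{m'}$ continues along a wall or into $(X\cup M)\cap L_{m'+1}$, so $X\cap L_{m'}$ is thin. Likewise $Y\cap L_m$ is thin. If $m=m'$, we are done.

Otherwise, Lemma \ref{iso} with $\Lambda=P$ shows that $X\cap L_m$ or $L_m\setminus X$ is thin. In the first case $(X\cup M)\cap L_{m'}$ is thin, as every chain through it comes from $X\cap L_m$, and we take $L=L_m$. In the second case $Y\cap L_{m'}$ is thin, as every chain through it comes from $L_m\setminus X$ or along a wall, and we take $L=L_{m'}$.
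\end{proof}

\begin{lemma}\label{rough}
Let $E$ be admissible. To each maximal antichain $M$ with $\df(M)\le E$ one can assign a triple $(Q,X',Y')$, using at most $\kappa2^{O(E/q)}$ triples in all, such that $Q\subseteq P_0$, $|Q|\le\tau^qE$, and $X\triangle X'$ and $Y\triangle Y'$ are subsets of $Q$ of size at most $\tau^{O(1)}E$.
\end{lemma}

\begin{proof}
For small $t$, let $Q=P_0$. Record the level $L$ of Lemma \ref{near}, and list the vertices of $\Gamma(M,L)\setminus P_0$ together with the parts $X,M,Y$ containing them. There are at most $\kappa(3t^q+1)^{E/q^3}$ possibilities. Let $X',Y'$ agree with $X_L,Y_L$ on $P_0$ and with $X,Y$ elsewhere.

Let $t$ be large. Consider the planes obtained by fixing the last $q-2$ coordinates. The set $P\setminus P_0$ is covered by at most
$$2\binom{\lfloor qt/100\rfloor+q-2}{q-2}+2^q(4/\tau)^{q/2-2}\,t^{q-2}\le(t/20)^{q-2}$$
of them. Record $X$ and $Y$ on these planes. A plane has $\binom{2t}t\le4^t$ down-sets, so there are at most $16^t$ choices for each plane.

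Next, partition $\{0,\ldots,t-1\}$ into $s\le t/50$ intervals, so that each extreme value is a singleton and all other intervals have size between 100 and 200. This cuts $P$ into $s^q$ \emph{blocks}, and all edges inside a block are strong. The blocks contained in $X$ form a down-set in a grid of side $s$. Slicing into planes shows that there are at most $4^{s^{q-1}}$ choices for it, and similarly for $Y$. Record both, and call the remaining blocks \emph{active}. An active block meets $M\cup Y$, so every block that comes later in all coordinates lies in $Y$. Hence each diagonal of the grid of blocks has at most one active block, and there are at most $qs^{q-1}$ in total. For each of the at most $200q$ levels of each active block, record whether $X$ contains most of it, and whether $Y$ does.

The number of records is $2^{O(q^2(t/20)^{q-1})}\le2^{O(E/q)}$. Let $Q$ be the part of $P_0$ in active blocks, so $|Q|\le qs^{q-1}200^q\le\tau^qE$. The record determines $X$ and $Y$ outside $Q$. Inside $Q$, define $X'$ and $Y'$ by the recorded majorities. By Lemma \ref{iso}, this makes $O(q\tau^3E)$ errors.
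\end{proof}

\subsection{Smoothing}

We now reduce the number of errors to $O(E)$. The sampling step is an instance of Maurey's empirical method.

\begin{lemma}\label{classes}
Let $E$ be admissible. The maximal antichains of deficiency at most $E$ can be split into at most $\kappa2^{O(E/q)}$ classes with the following property. For each class there is a set $Q\subseteq P_0$ with $|Q|\le\tau^qE$ such that any two members $M,R$ of the class satisfy $\Gamma(M,R)\subseteq Q$ and $|\Gamma(M,R)|=O(E)$.
\end{lemma}

\begin{proof}
All functions in this proof are defined on the union of the central levels. Consider the walk that takes one step up and one step down, with transition probabilities
$$K(x,y)=\sum_v\frac{f(xv)}{f(x)}\cdot\frac{f(yv)}{f(v)},$$
where the sum is over the common upper neighbors of $x$ and $y$. The matrix $K$ is symmetric and stochastic. A move from $X$ to its complement begins with a wall. So (\ref{def}) gives $\|K1_X-1_X\|_1\le2E$, and hence
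\begin{equation}\label{smooth}
\|K^h1_X-1_X\|_1\le2hE\qquad(h\ge1).
\end{equation}

We next show that, for an absolute constant $c_1$,
\begin{equation}\label{atom}
K^h(x,y)\le\theta_h:=(c_1h/q)^h.
\end{equation}
We may assume that $x$ and $y$ differ in at most $2h$ coordinates. Call one of the $2h$ steps of the walk \emph{old} if it uses one of these coordinates or a coordinate used earlier. By Lemma \ref{flow}, each step is old with conditional probability $O(h/q)$. A walk ending at $y$ uses every other coordinate an even number of times, so at least $h$ of its steps are old. A union bound over the positions of $h$ old steps proves (\ref{atom}).

Suppose that we know $Q$ and a set $X'$ with $X\triangle X'\subseteq Q$, and that $p=\sqrt{\theta_h}<1$ satisfies $p|X\triangle X'|\le E/q^3$. Let $T$ contain each element of $X\triangle X'$ independently with probability $p$, and put
$$g=K^h\bigl(1_{X'}+p^{-1}(1_X-1_{X'})1_T\bigr).$$
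This function is determined by $X'$ and $T$, and its mean is $K^h1_X$. By (\ref{atom}),
$$\mathbb E\|g-K^h1_X\|_2^2\le p^{-1}\sum_{y\in X\triangle X'}\sum_xK^h(x,y)^2\le p|X\triangle X'|\le E/q^3.$$
By Markov's inequality, we can fix $T$ so that both $|T|$ and $\|g-K^h1_X\|_2^2$ are at most $3E/q^3$. Replace $X'\cap Q$ by $\{x\in Q:g(x)>1/2\}$. At each remaining error, $|g-K^h1_X|$ or $|K^h1_X-1_X|$ is at least $1/4$. So by (\ref{smooth}) there are now $O(hE)$ errors. The number of possible sets $T\subseteq Q$ is at most $(e\tau^qq^3)^{3E/q^3}=2^{O(E/q)}$.

Start from Lemma \ref{rough} and apply this step twice. First take $h=\lceil q/(8c_1)\rceil$, so that $p=2^{-\Omega(q)}$. This leaves $O(qE)$ errors. Then take $h=10$, so that $p=O(q^{-5})$. This leaves $O(E)$ errors. Do the same for $Y$, and classify the antichains by the final triple $(Q,X',Y')$.
\end{proof}

\begin{corollary}\label{mindef}
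There is an absolute constant $c_2>0$ such that, for small $t$, every maximal antichain other than a middle level has deficiency greater than $c_2q$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{classes} with $E=c_2q$. If $c_2$ is small enough, then there are at most $\kappa$ classes, and $|\Gamma(M,R)|<q/2$ within each of them. So each class contains a middle level $L$. Another member $M$ of the class would have a vertex outside $L$, say above it. That vertex has at least $q/2$ lower neighbors, all in $X_M\setminus X_L$, a contradiction.
\end{proof}

\section{Small defects}\label{defects}

For a sign $\sigma\in\{-,+\}$ and a set $A$, let $\partial^\sigma A=\bigcup_{v\in A}\partial^\sigma v$. Two vertices $u,v$ are \emph{$\sigma$-linked} if $\partial^\sigma u$ meets $\partial^\sigma v$. A \emph{defect} of sign $\sigma$ is a nonempty set $A\subseteq P_0$ with $|A|\le q/200$ that is connected under this relation. Its \emph{base} is $\partial^\sigma A$, and its \emph{weight} is $2^{-|\partial^\sigma A|}$. A \emph{packing in} a set $C$ is a family of defects, each with its sign, whose bases are pairwise disjoint subsets of $C$. Let $Z(C)$ be the sum, over all packings in $C$, of the product of the weights.

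At most $q^{4(s-1)}$ defects of a given sign and of size $s$ contain a given vertex $v$, since each can be traced by a walk of $2(s-1)$ steps. By (\ref{mindeg}), each has a base of size at least $|\partial^\sigma v|+(s-1)q/200$. So the defects of sign $\sigma$ containing $v$ have total weight at most $(1+2^{-\Omega(q)})2^{-|\partial^\sigma v|}$. It follows that, for all sets $C$ and $C'$,
\begin{align}
\ln Z(C)&\le\bigl(1+2^{-\Omega(q)}\bigr)\sum_\sigma\ \sum_{v\in P_0:\ \partial^\sigma v\subseteq C}2^{-|\partial^\sigma v|},\label{Z1}\\
\ln Z(C)&\le\ln Z(C')+2^{-\Omega(q)}|C\setminus C'|.\label{Z2}
\end{align}

\begin{lemma}\label{Zlarge}
If $t$ is large, then every antichain $M$ satisfies $\ln Z(M)\le(2+O(\tau^{-1/2}))2^{-q}\alpha$.
\end{lemma}

\begin{proof}
We estimate the inner sum in (\ref{Z1}) for $\sigma=-$; the other sign is symmetric. A vertex $v$ with no extreme coordinate contributes $2^{-q}$, and there are at most $\alpha$ of these, because $v-\e_1\in M$. A vertex $v$ with $j\ge1$ extreme coordinates contributes at most $2^{j-q}$. It has a nonextreme coordinate $i$, and $v-\e_i\in M$. Since $M$ meets each line in direction $i$ at most once, $v$ is determined by $i$ and its other coordinates. So these vertices contribute at most
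$$q\sum_{j\ge1}\binom{q-1}j(4/\tau)^j\,t^{q-1}2^{j-q}=O(q^3/\tau)\,2^{-q}\alpha.\qedhere$$
\end{proof}

Call a maximal antichain $M$ \emph{reduced} if there is no nonempty set $A\subseteq M\cap P_0$ with $|A|\le q/200$, and no sign $\sigma$, for which $(M\setminus A)\cup\partial^\sigma A$ is an antichain.

\begin{lemma}\label{reduce}
For every antichain $I$ there are a reduced maximal antichain $M$ and a packing in $M$ such that $I\setminus M$ is the union of the defects in the packing.
\end{lemma}

\begin{proof}
Among all antichains $M$ that have such a packing, choose a largest one. There is at least one candidate, namely $I$. Every vertex of $I\setminus M$ has a neighbor in $M$, so enlarging $M$ keeps the packing valid. Thus $M$ is maximal.

Suppose that $M$ is not reduced, and that $M'=(M\setminus A)\cup\partial^\sigma A$ is a corresponding antichain. The set $\partial^\sigma A$ is disjoint from $M$, and $|M'|>|M|$ by (\ref{mindeg}). We claim that $A$ misses every base of the packing. Otherwise, by symmetry, some $u\in A$ equals $v-\e_i$, where $v\in P_0$ and $u\in\partial^-v\subseteq M$. By (\ref{mindeg}), there is a vertex $v-\e_j\in\partial^-v\setminus A$, and it lies in $M'$. If $\sigma=+$, then $M'$ also contains $v$. If $\sigma=-$, then $M'$ also contains $u-\e_j$, because $u_j=v_j$. Both vertices are comparable to $v-\e_j$, which proves the claim.

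Now add to the packing the $\sigma$-linked components of $A\cap I$. The result is a packing in $M'$. The old defects still have their bases in $M'$, so they are disjoint from $M'$, and the union of all the defects is $I\setminus M'$. This contradicts the choice of $M$.
\end{proof}

For each antichain $I$, fix such an $M=M(I)$ and such a packing.

\begin{lemma}\label{switch}
Let $\mathcal M$ be a family of maximal antichains contained in a set $C$, and let $n(\mathcal M)$ be the number of sets contained in some member of $\mathcal M$. Then at most $Z(C)\,n(\mathcal M)$ antichains $I$ have $M(I)\in\mathcal M$.
\end{lemma}

\begin{proof}
Fix a packing in $C$. Let $A$ be the union of its defects and $U$ the union of their bases. If $I$ has this packing, then $A\subseteq I$, and so $I\cap U=\emptyset$. The $2^{|U|}$ sets $(I\setminus A)\cup U'$ with $U'\subseteq U$ are contained in $M(I)$, and each of them determines $I$. Hence there are at most $2^{-|U|}n(\mathcal M)$ such $I$. Now sum over the packings.
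\end{proof}

\section{Containers for reduced antichains}\label{containers}

\begin{lemma}\label{cont}
Let $E$ be admissible. To each reduced maximal antichain $M$ with $\df(M)\le E$ one can assign a set $C\supseteq M$, using at most $2\cdot2^{O(\eps E)}$ sets in all, such that $|C\setminus M|\le(1+O(\eps))\df(M)$. In particular, $|C|\le\alpha+O(\eps E)$.
\end{lemma}

\begin{proof}
Fix a class of Lemma \ref{classes}, with its set $Q$ and one of its members $R$. It is enough to use $2^{O(\eps E)}$ sets for the reduced members $M$ of this class. Write $\Gamma=\Gamma(M,R)$ and $\lambda=\eps q$.

We use a form of Sapozhenko's refinement procedure \cite{Sa}. To \emph{prune a set $F$ from below}, repeat the following step as long as possible: choose a vertex of $X\cup M$ with at least $\lambda$ lower neighbors in the current set, record it, and delete all its lower neighbors. Let $B$ be the set of recorded vertices and $F^*$ the final set. Only elements of $X$ are deleted, so $|B|\le|F\cap X|/\lambda$. The set $F^*$ is determined by $F$ and $B$, and every vertex of $X\cup M$ has fewer than $\lambda$ lower neighbors in $F^*$. \emph{Pruning from above} is the mirror operation.

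\medskip
\noindent{\sc First round.} Prune $F=R\cup Y_R$ from below. Since $F\cap X\subseteq\Gamma$, we have $|B|\le b$ for a fixed number $b=\Theta(E/(\eps q))$. Also,
$$B\subseteq\Gamma^+:=(X\cup M)\cap Y_R\subseteq Q\subseteq P_0.$$
Let $S$ be the set of vertices of $P_0$ that lie on a strong wall of $R$, so $|S|\le2\tau^3E$. Split $B$ into components by joining vertices at distance at most 4.

\begin{claim}\label{comp}
Every component $A$ of $B$ has more than $q/200$ vertices or comes within distance 2 of $S$.
\end{claim}

Suppose not. We first show that
\begin{center}
($\ast$)\quad every vertex $v\in\Gamma^+$ within distance 2 of $A$ belongs to $A$ and satisfies $\partial^-v\subseteq F$.
\end{center}
The inclusion holds because $v\in Y_R$ and $v\in P_0\setminus S$. Therefore more than $q/100-\lambda>q/200$ vertices of $\partial^-v$ were deleted, each as a lower neighbor of some member of $B$. If $v\notin B$, these members are distinct. They are at distance 2 from $v$, so they all lie in $A$, which is too many. Hence $v\in B$, and so $v\in A$.

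Next, $A\subseteq M$. Otherwise some $v\in A\cap X$ has an upper neighbor $v+\e_i\in X\cup M$. For every $j\ne i$ with $v-\e_j\in\partial^-v\subseteq F$, the vertex $v+\e_i-\e_j$ lies in $X\cap Y_R$. By ($\ast$) it lies in $A$, and again there are too many such vertices.

Finally, let $u\in\partial^-A$, so that $u\in X\cap F$. If $u\in Y_R$, then ($\ast$) gives $u\in A\subseteq M$, which is impossible. Hence $\partial^-A\subseteq R$, and $\partial^-A$ is an antichain. Suppose that $u$ is comparable to $w\in M$. Then $u<w$, and some upper neighbor $v$ of $u$ satisfies $v\le w$. We have $v\in\Gamma^+$, so $v\in A\subseteq M$ by ($\ast$), and therefore $w=v\in A$. Thus $(M\setminus A)\cup\partial^-A$ is an antichain. This contradicts the assumption that $M$ is reduced, and proves Claim \ref{comp}.

\smallskip
To specify $B$, we first give one root in each component. The large components need at most $200b/q$ roots from $Q$, which can be chosen in $(\tau^qq^{O(1)})^{200b/q}$ ways. The others need at most $b$ roots within distance 2 of $S$, which can be chosen in $\tau^{O(b)}$ ways. Given the roots, tracing a spanning tree of each component specifies $B$ in one of $q^{O(b)}$ ways. In total there are $\tau^{O(b)}=2^{O(\eps E)}$ possibilities.

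Let $G_1$ consist of the vertices of $P_0$ with fewer than $\lambda$ lower neighbors in $F^*$, together with $(X_R\cup R)\setminus P_0$. Since $\Gamma\subseteq P_0$, we have $X\cup M\subseteq G_1$ and $G_1\cap Y\subseteq P_0$. Let $v\in G_1\cap Y$. The numbers $f(uv)/f(v)$, taken over the lower neighbors $u$ of $v$, sum to 1, and each is $O(1/q)$. So those with $u\in F^*$ sum to $O(\eps)$. If $u\notin F^*$, then either $u\in X$ and $uv$ is a wall, or $u\notin X\cup F$ and $u\in\Gamma$. Summing over $v$ and using (\ref{def}), we get
$$|G_1\cap Y|=O(E+|\Gamma|)=O(E).$$
The mirror argument, starting from $X_R\cup R$, gives $2^{O(\eps E)}$ possibilities for a set $F_1\supseteq M\cup Y$ with $F_1\cap X\subseteq P_0$ and $|F_1\cap X|=O(E)$.

\medskip
\noindent{\sc Second round.} Prune $F_1$ from below and $G_1$ from above. Each operation records $O(b)$ vertices. A vertex recorded while pruning $F_1$ lies in $G_1$ and has a lower neighbor in $F_1$. So it lies in $G_1\cap Y_R$ or has a lower neighbor in $F_1\cap X_R$. Both sets are already known and have size $O(E)$. The recorded vertices thus come from a known set of size $O(qE)$, and there are $q^{O(b)}$ choices for them. The same holds for $G_1$.

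Let $C$ consist of the vertices of $F_1^*\cap G_1^*$ that have fewer than $\lambda$ lower neighbors in $F_1^*$ and fewer than $\lambda$ upper neighbors in $G_1^*$. Then $M\subseteq C$ and $C\setminus M\subseteq P_0$. Let $v\in C\cap Y$. Since $F_1^*\supseteq M\cup Y\cup C$, every lower neighbor of $v$ outside $F_1^*$ lies in $X\setminus C$. So the walls from $X\setminus C$ to $v$ have total $f$-value at least $(1-O(\eps))f(v)\ge1-O(\eps)$. Likewise, for $u\in C\cap X$, the walls from $u$ to $Y\setminus C$ have total $f$-value at least $1-O(\eps)$. No wall is counted twice, and (\ref{def}) gives $(1-O(\eps))|C\setminus M|\le\df(M)$.
\end{proof}

\begin{lemma}\label{save}
Suppose that $|C|\le\alpha+O(\eps E)$, and let $\mathcal M$ be a family of maximal antichains of $P$ contained in $C$, each of deficiency at least $E/2$. Then $n(\mathcal M)\le2^{\alpha-E/20}$.
\end{lemma}

\begin{proof}
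Take a maximal collection of disjoint comparable pairs in $C$, say $\nu$ of them. The other vertices of $C$ form an antichain. So, by maximality, a member of $\mathcal M$ is determined by its intersection with the pairs. If $\nu\le E/8$, this gives $n(\mathcal M)\le4^\nu2^{\alpha-E/2}\le2^{\alpha-E/4}$. If $\nu>E/8$, we use instead that $C$ contains at most $(3/4)^\nu2^{|C|}$ antichains, and that $\frac18\log\frac43>\frac1{20}$.
\end{proof}

For admissible $E$, let $a(E)$ be the number of antichains $I$ with $E/2<\df(M(I))\le E$. Lemmas \ref{switch}, \ref{cont}, and \ref{save} give
\begin{equation}\label{aE}
a(E)\le2^{\alpha+1-E/25}\max_CZ(C).
\end{equation}
The maximum is over sets $C$ for which some maximal antichain $M\subseteq C$ has $\df(M)\le E$ and $|C\setminus M|\le2E$.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{proofs}

By (\ref{ms}), it suffices to estimate $\Psi(t,q)$. We first record the size of $\beta$.

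\begin{lemma}\label{beta}
We have $\Omega(2^{-q}\alpha)\le\beta\le2^{1-q/2}\alpha$ and $\beta\ge2^{\Omega(q)}$. If $t\ge q$, then $\beta=(2+O(q/t))2^{-q}\alpha$.
\end{lemma}

\begin{proof}
Every $v\in L_{m-1}\cup L_{m+1}$ has $q/2\le d(v)\le q$. By Lemma \ref{ratio}(a), $|L_{m\pm1}|$ is both $\Omega(\alpha)$ and $(1-O(1/t))\alpha$. This proves the first assertion and the lower bound in the last. It also gives $\beta\ge2^{\Omega(q)}$ for $t\ge3$. For $t=2$, use $d(v)\le q/2+2$.

Finally, $2^q\beta=\sum_j\binom qj\bigl(\ell_{q-j}(m+1)+\ell_{q-j}(m'+1)\bigr)$. The term $j=0$ is at most $2\alpha$. Since $\max_s\ell_i(s)=\Theta(t^{i-1}/\sqrt i)$ by \cite{An1}, the $j$th term is $O(\sqrt{j+1}\,(q/t)^j\alpha/j!)$. For $t\ge q$, the terms with $j\ge1$ sum to $O(q\alpha/t)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}.} Let $t$ be small, and put $Z=Z(L_m)$. By symmetry, $Z(L_{m'})=Z$. For each set $C$ in (\ref{aE}), Lemma \ref{near} gives a middle level $L$ with $|C\setminus L|\le\tau^{O(1)}E$. By (\ref{Z2}), $Z(C)\le Z\exp(2^{-\Omega(q)}E)$, and so $a(E)\le2^{\alpha+1-E/30}Z$. Sum this over $E=2^ic_2q$ for $i\ge1$. By Corollary \ref{mindef}, at most $2^{-\Omega(q)}2^\alpha Z$ antichains $I$ have $M(I)$ different from a middle level. With Lemma \ref{switch}, this gives
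$$\Psi(t,q)\le\bigl(\kappa+2^{-\Omega(q)}\bigr)2^\alpha Z.$$

For a middle level $L$, let $\mathcal A(L)$ be the family of sets obtained by taking the union of the defects of a packing in $L$ and adding any subset of $L$ that avoids their bases. All edges are strong, and two comparable vertices on opposite sides of $L$ have a common neighbor in $L$. So these sets are antichains contained in three consecutive levels, and $|\mathcal A(L)|=2^\alpha Z$.

Suppose that $\kappa=2$ and $I\in\mathcal A(L_m)\cap\mathcal A(L_{m'})$. Then $I\subseteq L_m\cup L_{m'}$. Each vertex of one middle level has at least $q/2$ neighbors in the other, and at most $q/200$ of them are in $I$. Double counting gives $|I|\le\alpha/50$, so there are at most $(100e)^{\alpha/50}<2^{\alpha/2}$ such antichains. In both cases, therefore,
\begin{equation}\label{PsiZ}
\Psi(t,q)=\bigl(\kappa+O(2^{-\Omega(q)})\bigr)2^\alpha Z,
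\end{equation}
and all but a $2^{-\Omega(q)}$ fraction of the antichains lie in $\mathcal A(L_m)\cup\mathcal A(L_{m'})$.

It remains to expand $\ln Z$. Multiply the weight of each defect $A$ by $y^{|A|}$, and let $Z(y)$ be the resulting polynomial, so that $Z=Z(1)$. Up to degree $q/200$, it agrees with the polynomial used to define the $\beta_j$, and $J\le q/200$. The theorem of Koteck\'y and Preiss \cite{KP} implies that $Z(y)\ne0$ provided that, for every defect $A$ with base in $L_m$,
$$\sum_{A'}|e\,y|^{|A'|}\,2^{-d(A')}\le|A|,$$
where $A'$ runs over the defects whose base lies in $L_m$ and meets that of $A$. Every such $A'$ contains one of at most $2q^2|A|$ given vertices, and $d(A')\ge|A'|(q/2-q/200)$. So for $|y|\le2^{q/3}$ the sum is at most
$$2q^2|A|\sum_{s\ge1}\bigl(eq^42^{-q/6+q/200}\bigr)^s\le|A|.$$
Thus $Z(y)=\prod_i(1-y/y_i)$, with at most $t^q$ factors and $|y_i|>2^{q/3}$ for all $i$. As in \cite{Ba}, the coefficient of $y^j$ in $\ln Z(y)$ is then at most $t^q2^{-jq/3}$ in absolute value. The terms with $j>J$ contribute $O(2^{-q/3})$ at $y=1$. Together with (\ref{PsiZ}), this completes the proof. \qed

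\medskip
\noindent{\bf Proof of Theorem \ref{main1}.} We begin with the lower bound. Join two vertices of $V=L_{m-1}\cup L_{m+1}$ if they have a common neighbor in $L_m$. This graph has maximum degree at most $2q^2$. Give $v$ the weight $w_v=2^{-d(v)}\le2^{-q/2}$. For $V'\subseteq V$, let $\Xi(V')$ be the sum of $\prod_{v\in A}w_v$ over the independent sets $A\subseteq V'$. Each such $A$ is an antichain, and it can be extended inside $L_m$ in $2^\alpha\prod_{v\in A}w_v$ ways. So $\Psi(t,q)\ge2^\alpha\,\Xi(V)$. Deleting a vertex $u$ divides $\Xi$ by at most $1+w_u$. Hence, for $v\notin V'$,
$$\Xi(V'\cup\{v\})\ge\Xi(V')\bigl(1+w_v(1+2^{-q/2})^{-2q^2}\bigr).$$
Adding the vertices one at a time gives $\ln\Psi(t,q)\ge\alpha\ln2+(1-2^{-\Omega(q)})\beta$.

For small $t$, the upper bound follows from (\ref{PsiZ}), since $\ln Z\le(1+2^{-\Omega(q)})\beta$ by (\ref{Z1}), and $\beta\ge2^{\Omega(q)}$.

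Let $t$ be large, and put $E_0=3^{-q}\alpha$. Let $z=(2+O(\tau^{-1/2}))2^{-q}\alpha$ be the bound in Lemma \ref{Zlarge}. By (\ref{Z2}), every set $C$ in (\ref{aE}) has $\ln Z(C)\le z+2^{-\Omega(q)}E$. Summing (\ref{aE}) over $E=2^iE_0$ for $i\ge1$, we find that $O(2^\alpha e^z)$ antichains $I$ have $\df(M(I))>E_0$. For the others, apply Lemmas \ref{switch} and \ref{cont} with $E=E_0$ and the trivial bound $n(\mathcal M)\le2^{|C|}$. There are at most $2^{\alpha+O(E_0)}e^z$ of them. Hence, by Lemma \ref{beta},
$$\ln\Psi(t,q)\le\alpha\ln2+z+O(E_0)\le\alpha\ln2+\bigl(1+O(\tau^{-1/2})\bigr)\beta.$$
Since $\tau=2^{\eps^2q}$, the theorem follows. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{higher}.} Moshkovitz and Shapira \cite{MS} proved that there is an absolute constant $t_0$ such that, for all $k\ge3$, $q\ge2$, and $t\ge t_0$,
$$\tw_{k-2}\Bigl(\frac{N_3(q,t+2)}{3t^q}\Bigr)\le N_k(q,t+k-1)\le\tw_{k-2}\bigl(N_3(q,t+2)\bigr).$$
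So $N_k(q,t+k-1)=\tw_{k-1}(\log N_3(q,t+2)+O(q\log t))$. We may assume that $t_0\ge3$, and then $q\log t\le2^{-\Omega(q)}\beta$ by Lemma \ref{beta}. Now apply Theorem \ref{main1}. \qed

\section{Concluding Remarks}\label{remarks}

\noindent 1. Our estimates need $q$ to be large. They give nothing new for four colors, where the question is the number of solid partitions in a cube. Nor do they affect the application to convex bodies in \cite{FPSS}, which uses three colors.

\medskip
\noindent 2. Theorem \ref{main1} holds for all $t$, but Theorem \ref{main2} only for $t\le2^{cq}$. We expect that some exponential restriction is needed for its structural part. A vertex of $L_{m+2}$ lies above at most about $q^2/2$ vertices of $L_m$, and there are roughly $t^{q-1}$ such vertices. This suggests that typical antichains leave the three middle levels once $t$ is about $2^{q/2}$. We have not proved this, and the exact threshold remains open.

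\medskip
\noindent 3. We made no attempt to optimize the constant $c$. When $t$ is much larger than $2^q$, we do not know the next term in Theorem \ref{main1}.

\end{document}
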